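\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,microtype}
\usepackage[margin=3.3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal{X}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\qc}{\mathrm{qc}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Perf}{Perf}

\title[$t$-structures on stacks, one stratum at a time]
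{Compactly generated $t$-structures on algebraic stacks, one stratum at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two results of Hrbek, Lank and Pizzirani on algebraic stacks with quasi-finite diagonal: compact generation of the standard aisle, and the correspondence between compactly generated tensor aisles and Thomason filtrations. A formula for generators on the strata of one flat cover replaces their \'etale d\'evissage. An induction on the size of a free complex replaces their appeal to the affine classification. The stack need not be concentrated.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{What is known}

All algebraic stacks in this note are quasi-compact and quasi-separated. Hall and Rydh proved that the triangulated category $D_{\qc}(\X)$ is compactly generated when $\X$ has quasi-finite and separated diagonal \cite[Theorem A]{HR17}, and when $\X$ is a Deligne--Mumford $\mathbb{Q}$-stack \cite[Theorem 7.4]{HR18}. These theorems give no control on cohomological degrees. It is a finer question whether the standard aisle $D^{\leq 0}_{\qc}(\X)$ can be built from its compact objects without using negative shifts.

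For algebraic spaces the answer is yes, by Lurie \cite[Proposition 9.6.1.2]{SAG}. Hrbek, Lank and Pizzirani \cite[Proposition 1.1]{HLP} treat the concentrated stacks in the two classes above, and deduce a classification of compactly generated tensor $t$-structures \cite[Theorem 1.3]{HLP}. Their method adapts the d\'evissage by which Hall, Lamarche, Lank and Peng \cite{HLLP} carried Lipman--Neeman approximation \cite{LN} over to stacks. See also \cite[Example 6.22]{LS}, where the generation statement is credited to \cite{HLLP}.

\subsection{What we do}

\subsubsection{Generation}

We prove the generation statement in the following form.

\begin{proposition}\label{prop:main}
Let $\X$ be an algebraic stack with quasi-finite diagonal such that $D_{\qc}(\X)$ is compactly generated. Then $D^{\leq 0}_{\qc,Z}(\X)$ is a compactly generated aisle for every closed $Z\subseteq|\X|$ with quasi-compact complement.
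\end{proposition}

With $Z=|\X|$ and the theorems of Hall and Rydh, this gives \cite[Proposition 1.1]{HLP}, without the assumption that $\X$ is concentrated.

\begin{corollary}\label{cor:main}
If $\X$ has quasi-finite and separated diagonal, or is a Deligne--Mumford $\mathbb{Q}$-stack, then the standard $t$-structure on $D_{\qc}(\X)$ is compactly generated.
\end{corollary}

The idea is to fix one quasi-finite flat cover $p\colon V\to\X$ by an affine scheme, and to cut $\X$ into strata over which $p$ is finite. If $K$ is a Koszul complex supported over a closed stratum, then $C=(p_*(K^\vee))^\vee$ satisfies
\[
\Hom(C,-)\cong\Hom(K,p^*(-)).
\]
One reads off from this formula that such objects $C$ are compact, lie in degrees $\leq 0$, and generate along the stratum. They are then extended to $\X$ one stratum at a time.

Compact generation of $D_{\qc}(\X)$ and the Thomason--Neeman localization theorem are inputs both here and in \cite{HLP}. On top of these, the argument in \cite{HLP} runs a further \'etale d\'evissage for an auxiliary approximation property. It also uses gluing along Mayer--Vietoris squares, a splitting result for finite flat covers, Rydh's approximation of quasi-coherent sheaves, and a prior comparison of the standard aisle with the aisle of a compact generator. We need none of these, and the two classes of stacks are handled at once.

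Several devices below are borrowed. The stratification is a variant of Rydh's for \'etale morphisms \cite[Proposition 4.4]{Rydh}. The expression $(p_*(K^\vee))^\vee$ is the familiar one for the left adjoint of pullback along a \emph{proper} flat morphism \cite[\S 6.4.5]{SAG}; our point is that it works over each stratum, although $p$ need not even be separated. Extending $Q\oplus Q[1]$ instead of $Q$ is Thomason's trick \cite{TT}. Improving an extension by compact objects supported on the boundary is in the spirit of \cite{LN}, \cite[\S 9.6]{SAG} and \cite{HLLP,HLP}.

\subsubsection{Classification}

Compactly generated aisles were classified by Alonso, Jerem\'ias and Saor\'in over Noetherian rings \cite{AJS10}, and by Hrbek over all commutative rings \cite{Hrbek}. The tensor version for Noetherian schemes is due to Dubey and Sahoo \cite{DS}, and has another proof in \cite{HHL}. The next statement contains \cite[Theorem 1.3]{HLP}. The terminology is recalled in \S\ref{sec:prelim}.

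\begin{theorem}\label{thm:main}
Let $\X$ be as in Proposition~\ref{prop:main}, for instance as in Corollary~\ref{cor:main}. For $\cP\subseteq\Perf(\X)$, the $\otimes$-aisle $\langle\cP\rangle_\otimes$ generated by $\cP$ is compactly generated, and the Thomason filtration
\[
\phi_{\cP}\colon n\longmapsto\bigcup_{j\geq n,\ P\in\cP}\supp\cH^j(P)
\]
depends only on $\langle\cP\rangle_\otimes$. The rule $\langle\cP\rangle_\otimes\mapsto\phi_{\cP}$ is a bijection
\[
\left\{\begin{array}{c}\text{compactly generated}\\ \otimes\text{-aisles on }D_{\qc}(\X)\end{array}\right\}
\longrightarrow
\{\text{Thomason filtrations on }\X\}.
\]
\end{theorem}

In \cite{HLP} this is reduced to the main theorem of \cite{Hrbek}. We assume no earlier classification. All the commutative algebra we need is Lemma~\ref{lem:local}, which comes down to Gaussian elimination.

\section{Preliminaries}\label{sec:prelim}

\subsection{Algebraic stacks}

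Our conventions are those of \cite{Stacks,HR17}. The functors $f^*$, $f_*$ and $\otimes$ on complexes are derived. A complex is \textbf{connective} if it lies in $D^{\leq0}_{\qc}$.

\subsubsection{Functors and perfect complexes}

We use the following standard facts freely; see \cite[\S\S 1, 2, 4]{HR17}. Pullback preserves coproducts, and flat pullback is $t$-exact. If $f$ is representable by algebraic spaces, then $f_*$ is left $t$-exact, preserves coproducts, and satisfies the projection formula and Tor-independent base change.

A perfect complex $P$ is bounded, its top cohomology sheaf is finitely presented, and its dual satisfies $\Hom(B\otimes P,E)\cong\Hom(B,P^\vee\otimes E)$. Compact objects are perfect, and they remain compact after tensoring with a perfect complex. On a concentrated stack, such as an algebraic space, all perfect complexes are compact.

\subsubsection{Support}

The support of a quasi-coherent sheaf is the set of points where its stalk is nonzero, computed on a smooth cover by a scheme. The support of a complex is the union of the supports of its cohomology sheaves. We write $D_{\qc,Z}(\X)$ for the category of complexes supported on a closed subset $Z$, that is, those vanishing on its complement.

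\begin{remark}\label{rmk:torsion}
Let $f$ be a global function on an algebraic space, $K$ a perfect complex, and $N$ a complex supported on the zero locus of $f$. Then every morphism $K\to N$ is killed by a power of $f$. Indeed, $K$ is compact and the homotopy colimit of $N\xrightarrow{f}N\xrightarrow{f}\cdots$ is zero.
\end{remark}

\subsubsection{Localization}

We use the Thomason--Neeman theorem in this form.

\begin{theorem}[{\cite[Theorem 2.1]{Neeman}}]\label{thm:TN}
Let $\mathcal{T}$ be a compactly generated triangulated category, and let $q\colon\mathcal{T}\to\mathcal{T}/\mathcal{S}$ be its Verdier quotient by a localizing subcategory generated by compact objects of $\mathcal{T}$. Let $Q\in\mathcal{T}/\mathcal{S}$ be compact and let $E\in\mathcal{T}$. Then every morphism $Q\oplus Q[1]\to q(E)$ is, up to an isomorphism of its source, the image of a morphism $P\to E$ with $P$ compact in $\mathcal{T}$.
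\end{theorem}

\subsection{\texorpdfstring{$t$}{t}-structures}

A \textbf{cocomplete preaisle} in $D_{\qc}(\X)$ is a strictly full subcategory closed under coproducts, extensions and $[1]$. The smallest one containing a class $\mathcal{S}$ is denoted $\langle\mathcal{S}\rangle$. A cocomplete preaisle $\cA$ is an \textbf{aisle} if every $E$ fits in a triangle $A\to E\to E'\to A[1]$ with $A\in\cA$ and $E'\in\cA^\perp$, where $\cA^\perp$ consists of the objects receiving no nonzero morphism from $\cA$. In that case $\cA$ is the left orthogonal of $\cA^\perp$. If $\mathcal{S}$ is a set of compact objects, then $\langle\mathcal{S}\rangle$ is an aisle \cite[Theorem A.1]{AJS03}, and such aisles are called \textbf{compactly generated}.

A \textbf{$\otimes$-aisle} is an aisle stable under tensoring with connective complexes. For $\cP\subseteq\Perf(\X)$, put
\[
\langle\cP\rangle_\otimes:=\langle\, B\otimes P : B\in D^{\leq0}_{\qc}(\X),\ P\in\cP\,\rangle.
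\]
Since tensoring preserves triangles and coproducts, we have
\begin{equation}\label{eq:tensor}
E\otimes\langle\mathcal{S}\rangle\subseteq\langle E\otimes\mathcal{S}\rangle
\end{equation}
for all $E$ and $\mathcal{S}$. So $\langle\cP\rangle_\otimes$ is the smallest cocomplete preaisle that contains $\cP$ and is stable under tensoring with connective complexes.

\subsection{Thomason filtrations}

A subset of $|\X|$ is \textbf{Thomason} if it is a union of closed subsets with quasi-compact complements. A \textbf{Thomason filtration} on $\X$ is a sequence of Thomason subsets $\phi(n)$, $n\in\mathbb{Z}$, with $\phi(n)\supseteq\phi(n+1)$. For a perfect complex $P$, set
\[
Z_n(P):=\bigcup_{j\geq n}\supp\cH^j(P).
\]
This set is closed with quasi-compact complement, by descending induction on $n$. Indeed, away from $Z_{n+1}(P)$ the sheaf $\cH^n(P)$ is finitely presented, so its support there is cut out by a Fitting ideal of finite type. Hence $\phi_{\cP}(n)=\bigcup_{P\in\cP}Z_n(P)$ does define a Thomason filtration.

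\section{Generation}

\begin{convention}
In this section $\X$ has quasi-finite diagonal, and $p\colon V\to\X$ is a quasi-finite, faithfully flat morphism of finite presentation from a quasi-affine scheme. Such a morphism exists, even with $V$ affine, by \cite[Tag 06MF]{Stacks} and quasi-compactness. It is representable by algebraic spaces. We allow $V$ to be quasi-affine so that this setting passes to quasi-compact open substacks of $\X$.

We say that $p$ is \textbf{finite over} a locally closed subset of $|\X|$ if its base change to a locally closed substack with that underlying set is finite. The choice of substack is irrelevant, because a quasi-finite morphism of algebraic spaces is finite exactly when it is separated and universally closed \cite[Tag 0A4X]{Stacks}.
\end{convention}

\begin{lemma}\label{lem:strata}
There are quasi-compact opens $\emptyset=\cU_0\subseteq\cU_1\subseteq\cdots\subseteq\cU_n=\X$ such that $p$ is finite over each $|\cU_i|\setminus|\cU_{i-1}|$.
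\end{lemma}

\begin{proof}
Call a quasi-compact open \emph{good} if it is the last term of such a chain. If $\cU$ and $\cU'$ are good, then so is $\cU\cup\cU'$: continue the chain of $\cU$ by the opens $\cU\cup\cU'_i$. As $\X$ is quasi-compact, it suffices to show that the closed set $T$ of points lying in no good open is empty.

Suppose not. Choose a smooth surjection $\Spec A\to\X$, and put $W=V\times_{\X}\Spec A$. Let $I\subseteq A$ be the radical ideal of the preimage of $T$, and let $\mathfrak{q}$ be a prime minimal over $I$. Then $(A/I)_{\mathfrak{q}}$ is a field, so $W$ becomes finite over it: a quasi-finite algebraic space over a field is a finite scheme \cite[Tag 06LZ]{Stacks}. This field is the filtered colimit of the rings $(A/J)[1/a]$, with $J\subseteq I$ finitely generated and $a\notin\mathfrak{q}$. Since $W$ is of finite presentation over $A$, it becomes finite over one of these rings \cite[Tag 084Z]{Stacks}. Fix such $J$ and $a$.

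The complement of $\Spec A/J$ in $\Spec A$ is quasi-compact and its image misses $T$, so this image lies in a good open $\cU$. Let $\cU'$ be the image of $\Spec A[1/a]$. Then $|\cU'|\setminus|\cU|$, with its reduced structure, is smoothly covered by a closed subscheme of $\Spec(A/J)[1/a]$, so $p$ is finite over it. Thus $\cU\cup\cU'$ is good. But it contains the image of $\mathfrak{q}$, which lies in $T$, a contradiction.
\end{proof}

In the next three lemmas, $Y\subseteq|\X|$ is a closed subset with quasi-compact complement $\cU$, and \emph{$p$ is assumed to be finite over $Y$}.

\begin{lemma}\label{lem:push}
If $K\in\Perf(V)$ is supported on $p^{-1}(Y)$, then $p_*K$ is perfect and supported on $Y$.
\end{lemma}

\begin{proof}
Flat base change gives the claim on supports. It also lets us assume that $\X=\Spec A$, with $V$ now an algebraic space. We must show that $M=p_*K$ is compact in $D(A)$.

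Let $g_1,\dots,g_r\in A$ cut out $Y$. By Remark~\ref{rmk:torsion}, after replacing them by powers we may assume that they act as zero on $K$, and hence on $M$. Then $M$ is a direct summand of $M\otimes L^\vee$, where $L$ is the Koszul complex on the $g_i$.

Put $B=A/(g_1,\dots,g_r)$. Since $p$ is flat, $M\otimes_AB$ is the pushforward of $K|_{V_B}$ along $V_B\to\Spec B$. This morphism is finite locally free, so $M\otimes_AB$ is perfect over $B$. Hence, for every $B$-module $N$, the functor
\[
\RHom_A(M,N\otimes_A-)\cong\RHom_B(M\otimes_AB,N\otimes_A-)
\]
preserves coproducts. Now $L$ is bounded and its cohomology modules are $B$-modules. Therefore $\RHom_A(M,L\otimes_A-)\cong\RHom_A(M\otimes L^\vee,-)$ preserves coproducts too. So $M\otimes L^\vee$ is compact, and so is its summand $M$.
\end{proof}

\begin{lemma}\label{lem:stratum}
Let $F\in D_{\qc,Y}(\X)$. As $C\to F$ runs through the morphisms from compact objects $C\in D^{\leq0}_{\qc,Y}(\X)$, the maps $\cH^0(C)\to\cH^0(F)$ are jointly surjective.
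\end{lemma}

\begin{proof}
Since $V$ is quasi-affine, $p^*F$ is the restriction of a complex on an affine scheme. So the morphisms $s\colon\cO_V\to p^*F$ are jointly surjective on $\cH^0$. By faithful flatness, it suffices to factor each $s$ through the pullback of some $C\to F$ as in the statement.

Let $f_1,\dots,f_r\in\Gamma(V,\cO_V)$ cut out $p^{-1}(Y)$. By Remark~\ref{rmk:torsion}, $s$ extends to the cone $K_1$ of a power of $f_1$ acting on $\cO_V$, then to the cone $K_2$ of a power of $f_2$ acting on $K_1$, and so on. Thus $s$ factors through a connective perfect complex $K=K_r$ supported on $p^{-1}(Y)$.

By Lemma~\ref{lem:push}, $C:=(p_*(K^\vee))^\vee$ is perfect and supported on $Y$. The projection formula gives isomorphisms, natural in $E\in D_{\qc}(\X)$,
\begin{align*}
\Hom(C,E)&\cong\Hom(\cO_{\X},p_*(K^\vee)\otimes E)\\
&\cong\Hom(\cO_V,K^\vee\otimes p^*E)\cong\Hom(K,p^*E).
\end{align*}
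The last functor preserves coproducts and vanishes on $D^{\geq1}_{\qc}(\X)$, so $C$ is compact and connective. Let $\eta\colon K\to p^*C$ correspond to the identity of $C$. By naturality, every morphism $K\to p^*F$ equals $p^*(c)\circ\eta$ for some $c\colon C\to F$. Hence $s$ factors through $p^*(c)$ for some $c$.
\end{proof}

\begin{lemma}\label{lem:extend}
Assume that $D_{\qc}(\X)$ is compactly generated. Let $E\in D_{\qc}(\X)$, and let $\alpha\colon Q\to E|_{\cU}$ be a morphism with $Q$ compact and connective on $\cU$. Then $(\alpha,0)\colon Q\oplus Q[1]\to E|_{\cU}$ extends to a morphism $P\to E$ with $P$ compact and connective on $\X$.
\end{lemma}

\begin{proof}
Restriction to $\cU$ has a fully faithful right adjoint, so it is the Verdier quotient by $D_{\qc,Y}(\X)$. By Lemma~\ref{lem:stratum} applied to shifts, this subcategory is generated by compact objects of $D_{\qc}(\X)$. So Theorem~\ref{thm:TN} extends $(\alpha,0)$ to a morphism $P_0\to E$. The complex $G=\tau^{\leq0}P_0$ still restricts to $Q\oplus Q[1]$. A second use of Theorem~\ref{thm:TN} gives a compact $P$ and a morphism $\beta\colon P\to G$ that is an isomorphism over $\cU$. The composite $P\to G\to P_0\to E$ extends $(\alpha,0)$, so it remains to make $P$ connective.

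Suppose that $P\in D^{\leq m}_{\qc}(\X)$ with $m\geq1$. The fiber $F$ of $\beta$ is supported on $Y$, and $\cH^m(F)\to\cH^m(P)$ is surjective because $\cH^m(G)=0$. The sheaf $\cH^m(P)$ is of finite type. Applying Lemma~\ref{lem:stratum} to $F[m]$ and taking a finite direct sum, we get a compact $C\in D^{\leq m}_{\qc,Y}(\X)$ and a morphism $C\to F$ such that $\cH^m(C)\to\cH^m(P)$ is surjective. The cone $P'$ of $C\to P$ is then compact and lies in $D^{\leq m-1}_{\qc}(\X)$. Since $C\to P\to G$ is zero, $\beta$ factors through some $\beta'\colon P'\to G$. Since $C|_{\cU}=0$, this is again an isomorphism over $\cU$. After $m$ such replacements, $P$ is connective.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $\cA$ be the aisle generated by the compact objects of $D_{\qc}(\X)$ that lie in $D^{\leq0}_{\qc,Z}(\X)$. Clearly $\cA\subseteq D^{\leq0}_{\qc,Z}(\X)$. For an object of $D^{\leq0}_{\qc,Z}(\X)$, the third term of its truncation triangle with respect to $\cA$ lies in $D^{\leq0}_{\qc,Z}(\X)\cap\cA^\perp$. So it suffices to show that every nonzero $E\in D^{\leq0}_{\qc,Z}(\X)$ receives a nonzero morphism from $\cA$.

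Adding the complement of $Z$ to each open in Lemma~\ref{lem:strata} gives a chain $\X\setminus Z=\cU_0\subseteq\cdots\subseteq\cU_n=\X$, with $p$ finite over the successive differences. Each $D_{\qc}(\cU_i)$ is compactly generated by restrictions of compact objects, because pushforward to $\X$ is conservative and preserves coproducts.

Let $i\geq1$ be minimal with $E|_{\cU_i}\neq0$. Then $E|_{\cU_i}$ is supported on $|\cU_i|\setminus|\cU_{i-1}|$ and has nonzero cohomology in some degree $\leq0$. Lemma~\ref{lem:stratum} on $\cU_i$ gives a nonzero morphism $Q\to E|_{\cU_i}$, where $Q$ is compact, connective, and zero on $\cU_0$. Lemma~\ref{lem:extend} turns it into a morphism with the same properties on $\cU_{i+1}$, then on $\cU_{i+2}$, and finally on $\X$. The source of the last morphism lies in $\cA$.
\end{proof}

\section{Classification}

\begin{lemma}\label{lem:local}
Let $R$ be a commutative ring, $P$ a bounded complex of finite free $R$-modules, and $E\in D(R)$ a complex supported on $Z_n(P)$. If $\RHom(P,E)\in D^{\geq1}(R)$, then $E\in D^{\geq n+1}(R)$.
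\end{lemma}

\begin{proof}
Shifting $P$ and $E$, we may assume $n=0$. We argue for all rings at once, by induction on the sum of the ranks of the terms of $P$. If $P^j=0$ for all $j\geq0$, then $Z_0(P)$ is empty and $E=0$. So fix $j\geq0$ with $P^j\neq0$.

Let $f_1,\dots,f_r$ be all the matrix entries of the differentials of $P$. Let $K_k$ be the Koszul complex on $f_1,\dots,f_k$, placed in degrees $[-k,0]$, and put $E_k=\RHom(K_k,E)$. Thus $E_0=E$, and $E_k$ is the fiber of $f_k$ acting on $E_{k-1}$. In particular, every $E_k$ inherits the two hypotheses on $E$. We show that $E_k\in D^{\geq1}(R)$ by descending induction on $k$.

Let $N$ be a module killed by $f_1,\dots,f_r$. Then $N\otimes P$ has zero differential, so it has $N[-j]$ as a direct summand. Hence $\RHom(N,E)[j]$ is a direct summand of
\[
\RHom(N\otimes P,E)\cong\RHom(N,\RHom(P,E))\in D^{\geq1}(R).
\]
As $j\geq 0$, we get $\RHom(N,E)\in D^{\geq1}(R)$. The complex $K_r$ is a finite extension of nonnegative shifts of such modules $N$, namely its cohomology modules. Therefore $E_r\in D^{\geq1}(R)$.

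Now suppose $E_k\in D^{\geq1}(R)$ with $k\geq1$. For $i\leq0$, the long exact sequence shows that $f_k$ is injective on $H^i(E_{k-1})$. So this module embeds in $H^i(E_{k-1})[1/f_k]$. Over $R[1/f_k]$, a differential of $P$ has an invertible entry. By Gaussian elimination, $P[1/f_k]$ is homotopy equivalent to a free complex of smaller total rank. The induction on ranks gives $H^i(E_{k-1})[1/f_k]=0$ for $i\leq0$. Thus $E_{k-1}\in D^{\geq1}(R)$.
\end{proof}

To globalize, we test orthogonality to a $\otimes$-aisle with internal Homs, as is done in \cite{HLP} and \cite[\S 1]{HHL}.

\begin{lemma}\label{lem:global}
Let $\X$ be an algebraic stack and $\cA$ a $\otimes$-aisle on $D_{\qc}(\X)$. If $P\in\cA$ is perfect, then $D^{\leq n}_{\qc,Z_n(P)}(\X)\subseteq\cA$ for all $n\in\mathbb{Z}$.
\end{lemma}

\begin{proof}
Let $E\in\cA^\perp$. For connective $B$ we have $\Hom(B,P^\vee\otimes E)\cong\Hom(B\otimes P,E)=0$, so $P^\vee\otimes E\in D^{\geq1}_{\qc}(\X)$. Let $u$ be the inclusion of the complement of $Z_n(P)$, and let $F$ be the fiber of $E\to u_*u^*E$. Then $F$ is supported on $Z_n(P)$. By the projection formula, $P^\vee\otimes F$ is the fiber of $P^\vee\otimes E\to u_*u^*(P^\vee\otimes E)$, so it also lies in $D^{\geq1}_{\qc}(\X)$. Lemma~\ref{lem:local}, applied on smooth affine charts where $P$ is a finite free complex, gives $F\in D^{\geq n+1}_{\qc}(\X)$.

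Let $M\in D^{\leq n}_{\qc,Z_n(P)}(\X)$. Since $u^*M=0$, every morphism $M\to E$ factors through $F$, and so it is zero. As $E\in\cA^\perp$ was arbitrary, $M\in\cA$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cP\subseteq\Perf(\X)$ and $\cA=\langle\cP\rangle_\otimes$. By Proposition~\ref{prop:main} and \eqref{eq:tensor}, $\cA$ is generated by the objects $C\otimes P$ with $P\in\cP$ and $C$ compact and connective. These are compact, so $\cA$ is a compactly generated $\otimes$-aisle. Every compactly generated $\otimes$-aisle arises in this way, because compact objects are perfect.

\emph{Independence of $\cP$.} Consider the complexes $E$ such that $\supp\cH^n(E)\subseteq\phi_{\cP}(n)$ for all $n$. They form a cocomplete preaisle containing $\cP$. Since $\phi_{\cP}$ is decreasing, the condition says that the stalks of $E$ outside $\phi_{\cP}(n)$ lie in degrees $<n$. It is therefore preserved by tensoring with connective complexes, and holds on all of $\cA$. As $\cA$ contains the nonnegative shifts of $\cP$, we conclude that
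\begin{equation}\label{eq:intrinsic}
\phi_{\cP}(n)=\bigcup_{E\in\cA}\supp\cH^n(E).
\end{equation}

\emph{Injectivity.} Suppose $\phi_{\mathcal{Q}}=\phi_{\cP}$ with $\mathcal{Q}\subseteq\Perf(\X)$. By symmetry, it suffices to show that each $Q\in\mathcal{Q}$ lies in $\cA$. Fix $n$. The set $Z_n(Q)$ is covered by the sets $Z_n(P)$ with $P\in\cP$. On an affine smooth cover of $\X$, all these sets are open and closed in the constructible topology, which is compact. Hence $Z_n(Q)\subseteq Z_n(P)$ for some finite direct sum $P$ of objects of $\cP$. By Lemma~\ref{lem:global}, $\cH^n(Q)[-n]\in\cA$. Being bounded, $Q$ is a finite extension of these objects, so $Q\in\cA$.

\emph{Surjectivity.} Let $\phi$ be a Thomason filtration. Let $\cP$ consist of the compact objects that lie in $D^{\leq n}_{\qc,Z}(\X)$ for some $n$ and some closed $Z\subseteq\phi(n)$ with quasi-compact complement. Since $\phi$ is decreasing, $\phi_{\cP}(n)\subseteq\phi(n)$ for all $n$. Conversely, take such a pair $(n,Z)$ and give $Z$ its reduced structure. Proposition~\ref{prop:main} shows that $\cO_Z[-n]\in\langle\cP\rangle$, so $Z\subseteq\phi_{\cP}(n)$ by \eqref{eq:intrinsic}. These sets $Z$ cover $\phi(n)$, and therefore $\phi_{\cP}=\phi$.
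\end{proof}

\end{document}
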